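\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bal}{\operatorname{bal}}

\begin{document}

\title{Group connectivity of signed graphs: the orders five and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Luo, Ma, and Zhang proved that 4-edge-connected, 2-unbalanced signed graphs are $A$-connected for $|A|\geq 4$, except possibly for $|A|=5$. Brewer Castano, McDonald, and Nurse proved that 3-edge-connected, 2-unbalanced signed graphs are $A$-connected for $|A|\geq 6$, except possibly for $|A|=7$. We remove the first exception completely. We remove the second when no edge-cut of size at most four separates two negative cycles, and also when there are no four disjoint negative cycles; the general case remains open. For cyclic groups we strengthen both theorems by forbidding an interval of values on every edge. We also decide, for every group other than $\Z_7$, the conjecture that flow-admissible signed graphs have nowhere-zero $A$-flows when $|A|\geq 6$.
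\end{abstract}

\section{Introduction}

All graphs here are finite, loops and parallel edges are permitted, and all groups are abelian. Definitions concerning signed graphs are collected in Section~\ref{sec:defs}.

Bouchet \cite{Bouchet} conjectured that Seymour's 6-Flow Theorem \cite{Seymour} extends to all flow-admissible signed graphs. The bound 11 of DeVos, Li, Lu, Luo, Zhang, and Zhang \cite{DLLLZZ} was recently lowered to 9 by Han, Li, Luo, and Zhou \cite{HLLZ}, and then to 8 by Echeverr\'ia and Henderschedt \cite{EH}. DeVos, Nurse, and \v{S}\'amal \cite{DNS} had earlier obtained 8 in the 3-edge-connected case, and Nurse \cite{Nurse} proved the conjecture for cyclically 5-edge-connected cubic signed graphs. Brewer Castano, McDonald, and Nurse proposed a version for groups.

\begin{conjecture}[\cite{BMN}]\label{conj}
If $|A|\geq 6$, then all flow-admissible signed graphs have nowhere-zero $A$-flows.
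\end{conjecture}

Their evidence for it was a signed analogue of the theorem of Jaeger, Linial, Payan, and Tarsi \cite{JLPT} that 3-edge-connected graphs are $A$-connected whenever $|A|\geq 6$.

\begin{theorem}[Brewer Castano, McDonald, Nurse \cite{BMN}]\label{thm:BMN}
If $|A|\geq 6$ and $|A|\neq 7$, then every 3-edge-connected, 2-unbalanced signed graph is $A$-connected.
\end{theorem}

For $|A|=7$, the methods of \cite{BMN} apply only in the absence of two disjoint negative cycles, and we know of no later progress on this case. Our main result is the following. An edge-cut \emph{separates two negative cycles} if each of its sides contains a negative cycle.

\begin{theorem}\label{main}
Let $G$ be a 3-edge-connected, 2-unbalanced signed graph, and suppose that
\begin{enumerate}[(i)]
\item no edge-cut of size at most four separates two negative cycles, or
\item $G$ does not have four vertex-disjoint negative cycles.
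\end{enumerate}
Then $G$ is $\Z_7$-connected, and hence $A$-connected for every $A$ with $|A|\geq 6$.
\end{theorem}

Condition (i) holds in every cyclically 5-edge-connected signed graph, cubic or not. The signed Petersen graph $\mathcal P_s$ discussed in \cite[Section 4]{BMN} satisfies both conditions and has no nowhere-zero $A$-flow with $|A|\leq 5$, so the bound 6 is sharp. One would like to prove Theorem~\ref{main} assuming neither (i) nor (ii), and we have not been able to do so. The cuts left to be treated, those of size three and four, are also the ones excluded in Nurse's theorem on Bouchet's Conjecture.

Our second result needs no extra hypothesis. Group connectivity amounts to finding a flow that avoids one prescribed value on each edge. In a cyclic group much more can be avoided.

\begin{theorem}\label{thm:intervals}
Let $k,t$ be positive integers and let $G$ be an oriented 2-unbalanced signed graph. Suppose that $G$ is 3-edge-connected and $k\geq 3t+5$, or that $G$ is 4-edge-connected and $k\geq 2t+3$. If each edge $e$ is assigned a set $I_e$ of $t$ consecutive elements of $\Z_k$, then $G$ has a $\Z_k$-flow $f$ with $f(e)\notin I_e$ for all $e$.
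\end{theorem}

Taking $t=1$ in the first alternative gives Theorem~\ref{thm:BMN} for cyclic groups of order at least~8, and for $k\geq 11$ the conclusion is stronger than $\Z_k$-connectivity. Taking $t=1$ and $k=5$ in the second alternative gives the one case missing from the theorem of Li, Luo, Ma, and Zhang \cite{LLMZ}, who proved the next statement for $|A|\neq 5$.

\begin{corollary}\label{cor:five}
Every 4-edge-connected, 2-unbalanced signed graph is $A$-connected for every $A$ with $|A|\geq 4$.
\end{corollary}

Finally we return to Conjecture~\ref{conj}. It turns out to be false as stated, because of cut-edges, and we determine the correct condition for all groups but one. Write $2A=\{2a: a\in A\}$.

\begin{theorem}\label{thm:groups}
Let $A$ be a group not isomorphic to $\Z_7$. Then every flow-admissible signed graph has a nowhere-zero $A$-flow if and only if $|A|\geq 6$ and $|2A|\geq 3$.
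\end{theorem}

The proofs of Theorems~\ref{main} and~\ref{thm:intervals} first find a real-valued function that stays away from the forbidden values, and then round it to an integer-valued one. For unsigned graphs this is the method of Jafari \cite{Jafari}, who obtained the unsigned version of Theorem~\ref{thm:intervals} with better constants. In a signed graph, rounding can fail for reasons of parity. Section~\ref{sec:red} describes these failures using Tutte's factor theorem. Factor arguments of this kind are used by Jafari \cite{Jafari} for modulo orientations of signed graphs and by Echeverr\'ia and Henderschedt \cite{EH} for integer flows; the latter also exploit, as we do, that Tutte's inequality can only fail by two or more.

In Section~\ref{sec:approx} we obtain a suitable real function from an approximation lemma of Jafari, based on work of Alon, Buci\'c, and Davies. This gives Theorem~\ref{thm:intervals} and case (ii) of Theorem~\ref{main}, but for $\Z_7$ it controls only cuts of size at least six. The main new ingredient is a second construction, given in Section~\ref{sec:decomp}, whose values are all multiples of $1/6$. It uses DeVos's decomposition into a spanning tree and a 2-base, with the usual order of the two steps in \cite{BMN,JLPT} reversed: the 2-base is treated first and the tree afterwards. The resulting integrality lets us handle cuts of size five in Section~\ref{sec:main}. Section~\ref{sec:groups} deduces Theorem~\ref{thm:groups} from the flow theorems of \cite{DLLLZZ} and \cite{EH}.

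\section{Signed graphs and group connectivity}\label{sec:defs}

A \emph{signed graph} is a graph in which each edge is declared positive or negative. A cycle is \emph{negative} if it has an odd number of negative edges, and \emph{positive} otherwise. A signed graph with no negative cycle is \emph{balanced}. It is \emph{2-unbalanced} if it is not balanced and cannot be made balanced by deleting one edge. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$. For a numerical function $s$ and a set $F$ in its domain, we write $s(F)=\sum_{e\in F}s(e)$.

Each edge consists of two half-edges. An \emph{orientation} gives each half-edge $h$ a value $\tau(h)\in\{1,-1\}$, in such a way that the two halves of an edge get equal values exactly when the edge is negative. Let $v_h$ and $e_h$ be the vertex and edge of $h$. The \emph{boundary} of $f:E(G)\to A$ is
\[
\partial f(v)=\sum_{h:\,v_h=v}\tau(h)f(e_h),
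\]
and $f$ is an \emph{$A$-flow} if $\partial f=0$. Each edge $e$ contributes $0$ or $\pm 2f(e)$ to $\sum_v\partial f(v)$. In particular this sum is even when $f$ is integer-valued. A \emph{nowhere-zero $k$-flow} is a $\Z$-flow with $0<|f(e)|<k$ for all $e$, and $G$ is \emph{flow-admissible} if it has one for some $k$.

Reversing the orientation of an edge while negating its value preserves boundaries. \emph{Switching} at $v$ negates $\tau(h)$ for all half-edges at $v$, changing the signs of edges accordingly; it preserves flows and the signs of cycles. Any balanced subgraph can be made all-positive by switching \cite{Zaslavsky}. A positive cycle carries a flow with values $\pm1$. The space of real flows of $G$ has dimension $|E(G)|-|V(G)|+\bal(G)$, where $\bal(G)$ is the number of balanced components \cite{Zaslavsky}.

An unbalanced connected signed graph is \emph{$A$-connected} if every $\beta:V(G)\to A$ with $\sum_v\beta(v)\in 2A$ is the boundary of a function $E(G)\to A\setminus\{0\}$. We will only use the following equivalent form.

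\begin{proposition}[Li, Luo, Ma, Zhang \cite{LLMZ}]\label{prop:equiv}
A connected, 2-unbalanced, oriented signed graph $G$ is $A$-connected if and only if for each $\overline f:E(G)\to A$ there is an $A$-flow that differs from $\overline f$ on every edge.
\end{proposition}

\section{Reductions}\label{sec:red}

This section reduces our problems to finding real-valued functions. Let $G$ be a connected oriented signed graph. A \emph{barrier} $(X_1,\dots,X_q;F)$ of $G$ consists of $q\geq0$ disjoint vertex sets and a set of edges such that
\begin{itemize}
\item each $G[X_i]$ is connected and unbalanced, and no edge joins two different sets $X_i$;
\item the set $W=V(G)\setminus\bigcup_i X_i$ is nonempty, $F\subseteq E(G[W])$, and $G[W]-F$ is balanced.
\end{itemize}
Note that the edge sets $\delta(X_1),\dots,\delta(X_q),F$ are pairwise disjoint. Our goal is the next lemma, in which $x$ is not required to lie between $l$ and $u$.

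\begin{lemma}\label{lem:round}
Let $G$ be a connected oriented signed graph, and let $l,u:E(G)\to\Z$ satisfy $l(e)<u(e)$ for all $e$. Let $x:E(G)\to\R$ be such that $b=\partial x$ is integer-valued and has even sum. Then at least one of the following holds.
\begin{enumerate}
\item There is $f:E(G)\to\Z$ with $l\leq f\leq u$ and $\partial f=b$.
\item There are a barrier $(X_1,\dots,X_q;F)$ and a choice of $s(e)\in\{x(e)-l(e),\,u(e)-x(e)\}$ for each edge $e$ such that
\begin{equation}\label{eq:barrier}
\sum_{i=1}^q s(\delta(X_i))+2s(F)\leq q-2 .
\end{equation}
\end{enumerate}
\end{lemma}

We derive it from Tutte's theorem. A \emph{$d$-factor} of a graph is a spanning subgraph in which each vertex $v$ has degree $d(v)$, loops counting twice.

\begin{theorem}[Tutte \cite{Tutte}]\label{thm:tutte}
Let $K$ be a graph and let $d:V(K)\to\Z$ have even sum. If $K$ has no $d$-factor, then there are disjoint $S,T\subseteq V(K)$ with
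\[
d(S)-d(T)+\sum_{v\in T}\deg_{K-S}(v)\leq o(S,T)-2,
\]
where $o(S,T)$ counts the \emph{odd} components of $K-(S\cup T)$, namely those components $X$ for which $d(X)$ plus the number of edges between $X$ and $T$ is odd.
\end{theorem}

The usual statement has $-1$ in place of $-2$, but the left side is congruent to $o(S,T)+d(V(K))$ modulo~2. If some $d(v)$ is negative, one may take $S=\{v\}$ and $T=\emptyset$.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Suppose that the first outcome fails. For $\pi:V(G)\to\{-1,0,1\}$ put
\[
\pi_e=\sum_{h:\,e_h=e}\tau(h)\pi(v_h),\qquad
\eta(\pi)=\sum_{e}\max\{l(e)\pi_e,\,u(e)\pi_e\}-\sum_v\pi(v)b(v).
\]
Call the components of $G[\pi^{-1}(0)]$ the \emph{zero components} of $\pi$. We first show that
\begin{equation}\label{eq:pi}
\text{some $\pi$ has $q\geq0$ zero components, all unbalanced, and }\eta(\pi)\leq q-2 .
\end{equation}

Assume to begin with that all edges are negative. Reversing an edge $e$ replaces $l(e),u(e),\pi_e$ by $-u(e),-l(e),-\pi_e$ and leaves $\eta$ unchanged, so we may assume $\tau(h)=1$ for all $h$. Form $K$ by taking $u(e)-l(e)$ parallel copies of each edge $e$, and set $d=b-\partial l$. Then $d$ has even sum and $K$ has no $d$-factor. Take $S,T$ from Theorem~\ref{thm:tutte}, and let $\pi$ be $-1$ on $S$, $1$ on $T$, and $0$ elsewhere. We have
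\[
\eta(\pi)=\sum_e (u(e)-l(e))\max\{\pi_e,0\}-\sum_v\pi(v)d(v)
=\sum_{v\in T}\deg_{K-S}(v)-d(T)+d(S),
\]
so $\eta(\pi)\leq o(S,T)-2$.

Suppose $X$ is a balanced zero component. There is a function $\sigma$, equal to $\pm1$ on $X$ and to $0$ elsewhere, with $\sigma_e=0$ for all edges of $G[X]$. On an edge from $X$ to $T$ we have $\max\{\pi_e\pm\sigma_e,0\}=1\pm\sigma_e$, and on an edge from $X$ to $S$ this maximum is $0$. Hence $\eta(\pi\pm\sigma)=\eta(\pi)\pm\Delta$ for an integer $\Delta$ that is odd exactly when $X$ is odd. Replace $\pi$ by whichever of $\pi\pm\sigma$ has the smaller value of $\eta$. This removes the zero component $X$, does not increase $\eta$, and decreases $\eta$ if $X$ was odd. The other zero components and their parities are unaffected. Doing this for every balanced zero component gives \eqref{eq:pi}.

In general, form $G^*$ by subdividing each positive edge $e$ with a new vertex $w_e$ into two negative edges $e',e''$, keeping the orientation of the old half-edges. Give $e',e''$ the bounds of $e$ and set $b(w_e)=0$. The two half-edges at $w_e$ have opposite values of $\tau$, so the condition at $w_e$ says that $e'$ and $e''$ carry the same value. Thus the first outcome fails for $G^*$ too. Let $\pi^*$, with $q^*$ zero components, satisfy \eqref{eq:pi} in $G^*$, and let $\pi$ be its restriction to $V(G)$.

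Let $R$ be the set of positive edges $e$ such that $\pi$ vanishes on both ends of $e$ but $\pi^*(w_e)\neq0$. Since $\pi_e=\pi^*_{e'}+\pi^*_{e''}$, the term of a positive edge $e$ in $\eta(\pi)$ is at most the sum of the terms of $e'$ and $e''$ in $\eta(\pi^*)$. For $e\in R$ it is smaller by $u(e)-l(e)\geq1$. Hence $\eta(\pi)\leq q^*-|R|-2$. The zero components of $\pi$ arise from those of $\pi^*$ by suppressing or deleting subdivision vertices and adding the edges of $R$. So they are all unbalanced, and there are at least $q^*-|R|$ of them. This proves \eqref{eq:pi}.

Now let $X_1,\dots,X_q$ be the zero components of $\pi$, and let $F=\{e:|\pi_e|=2\}$. We have $\pi\neq0$, since otherwise $q=1$ and $\eta(\pi)=0$. So $W=\pi^{-1}(\{1,-1\})$ is nonempty, and switching at the vertices with $\pi=-1$ makes $G[W]-F$ all-positive. We therefore have a barrier. Put $s(e)=u(e)-x(e)$ if $\pi_e>0$, and $s(e)=x(e)-l(e)$ otherwise. Since $\sum_v\pi(v)b(v)=\sum_e\pi_ex(e)$, we get $\eta(\pi)=\sum_e|\pi_e|s(e)$. The edges with $|\pi_e|=1$ are exactly those in the cuts $\delta(X_i)$, and \eqref{eq:barrier} follows.
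\end{proof}

We will always apply Lemma~\ref{lem:round} to a function $x$ with $\partial x=k\,\partial z$ for some $z:E(G)\to\Z$. Call such an $x$ \emph{$k$-admissible}. Its boundary is integer-valued with even sum, and the function $f$ in the first outcome reduces to a $\Z_k$-flow.

\section{Approximation by real flows}\label{sec:approx}

The following lemma was derived by Jafari from a result of Alon, Buci\'c, and Davies. Here $U_F$ is the submatrix of $U$ formed by the rows in $F$.

\begin{lemma}[Jafari {\cite[Lemma 3]{Jafari}}]\label{lem:jafari}
Let $U$ be an integer $m\times d$ matrix with $d\geq1$ linearly independent columns and no zero row, and let $\mu$ be the minimum of $\rank(U_F)/|F|$ over nonempty sets $F$ of rows. For every $a\in\R^m$ there are $\xi\in\R^d$ and $z\in\Z^m$ with $\|U\xi-a-z\|_\infty\leq(1-\mu)/2$.
\end{lemma}

\begin{lemma}\label{lem:real}
Let $\lambda\in\{3,4\}$, let $k$ be a positive integer, and let $G$ be a $\lambda$-edge-connected, 2-unbalanced, oriented signed graph. For every $c:E(G)\to\R$ there is a $k$-admissible $x$ with $|x(e)-c(e)|\leq k/\lambda$ for all $e$.
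\end{lemma}

\begin{proof}
Let the columns of $U$ be integer vectors forming a basis of the space of real flows. For a nonempty $F\subseteq E(G)$, the flows vanishing on $F$ are the flows of $G-F$. Comparing dimensions gives
\[
\rank(U_F)=|F|-\bal(G-F).
\]
If $G-F$ is disconnected, then at least $\lambda$ edges of $F$ leave each of its components, so $\bal(G-F)\leq 2|F|/\lambda$. The same bound holds if $G-F$ is connected, because it can then be balanced only when $|F|\geq2$. Hence $\rank(U_F)\geq(1-2/\lambda)|F|>0$. So Lemma~\ref{lem:jafari} applies, with $(1-\mu)/2\leq1/\lambda$. Use it with $a=c/k$, and put $x=k(U\xi-z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Let $\lambda=3$ in the first alternative and $\lambda=4$ in the second. In both cases the hypothesis on $k$ says that
\[
\frac{k-t-1}{2}-\frac k\lambda\geq\frac1\lambda .
\]
Choose integers with $u(e)-l(e)=k-t-1$ such that $l(e),\dots,u(e)$ represent the elements of $\Z_k\setminus I_e$. Apply Lemma~\ref{lem:real} with $c=(l+u)/2$. The resulting $x$ has $x(e)-l(e)\geq1/\lambda$ and $u(e)-x(e)\geq1/\lambda$ for all $e$. In any barrier $|\delta(X_i)|\geq\lambda$ for each $i$, so the left side of \eqref{eq:barrier} is at least $q$. Thus the first outcome of Lemma~\ref{lem:round} holds, and it gives the required flow.
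\end{proof}

Corollary~\ref{cor:five} now follows from Proposition~\ref{prop:equiv} and \cite{LLMZ}. The bound $3t+5$ is close to best possible. For odd $k$, every $\Z_k$-flow of $\mathcal P_s$ is given by the differences of a map $V(K_6)\to\Z_k$ \cite[Section 4]{BMN}. Avoiding the $t=2j+1$ values $-j,\dots,j$ on every edge therefore requires $k\geq6(j+1)=3t+3$.

The same argument gives partial information for $\Z_7$.

\begin{proposition}\label{prop:six}
Let $G$ be a 3-edge-connected, 2-unbalanced signed graph that is not $\Z_7$-connected. Then $G$ has a barrier $(X_1,\dots,X_q;F)$ with
\[
\sum_{i=1}^q\bigl(6-|\delta(X_i)|\bigr)\geq12+2|F| .
\]
In particular $G$ has four vertex-disjoint negative cycles.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:equiv}, there is $\overline f:E(G)\to\Z$ such that every $\Z_7$-flow agrees with $\overline f$ modulo 7 on some edge. Put $l=\overline f+1$ and $u=\overline f+6$, and apply Lemma~\ref{lem:real} with $\lambda=3$, $k=7$ and $c=(l+u)/2$. Both $x(e)-l(e)$ and $u(e)-x(e)$ are at least $5/2-7/3=1/6$. The first outcome of Lemma~\ref{lem:round} is impossible, so \eqref{eq:barrier} gives $\sum_i|\delta(X_i)|+2|F|\leq6q-12$. Since $|\delta(X_i)|\geq3$ for each $i$, we have $q\geq4$.
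\end{proof}

\section{Decompositions}\label{sec:decomp}

We now construct a 7-admissible function that is almost as close to its target as the one in Lemma~\ref{lem:real}, and whose values lie in $\frac16\Z$.

A set $B\subseteq E(G)$ is a \emph{2-base} if there are positive cycles $C_1,\dots,C_r$ such that the sets
\[
W_i=E(C_i)\setminus\Bigl(B\cup\bigcup_{j<i}E(C_j)\Bigr)
\]
have size at most two and their union is $E(G)\setminus B$. The following signed version of a decomposition of Seymour \cite{Seymour} is due to DeVos and is proved in \cite[Section 5]{BMN}.

\begin{theorem}[DeVos]\label{thm:devos}
The edge set of a 3-connected cubic signed graph can be partitioned into a spanning tree and a 2-base.
\end{theorem}

To use this for graphs that are not cubic, we expand the vertices. Let $G$ be a 3-edge-connected oriented signed graph with at least one edge. For each vertex $v$, take a simple 3-connected cubic graph with at least $\deg(v)$ edges and subdivide $\deg(v)$ distinct edges once each. Call the result $Q_v$, make all its edges positive, and orient them arbitrarily. Replace $v$ by $Q_v$, attaching the half-edges at $v$ to distinct subdivision vertices. We call the resulting simple cubic signed graph an \emph{expansion} of $G$.

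\begin{lemma}\label{lem:expand}
An expansion $G'$ of $G$ is 3-connected, and every flow of $G'$ restricts to a flow of $G$.
\end{lemma}

\begin{proof}
For the second statement, add up the boundary over each $Q_v$. For the first, it suffices to show that $G'$ is 3-edge-connected, since it is simple and cubic. Suppose $Y$ is a nonempty proper vertex set with $|\delta(Y)|\leq2$. As $G$ is 3-edge-connected, some $Q_v$ has vertices on both sides of this cut. All the original vertices of $Q_v$ must lie on the same side, say outside $Y$. So $Y$ contains exactly one vertex $w$ of $Q_v$, and $\delta(Y)$ consists of the two edges of $Q_v$ at $w$. Then $Y\setminus\{w\}$ is a nonempty union of sets $V(Q_{v'})$, and the only edge leaving it is the third edge at $w$. This is a cut-edge of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sixths}
Let $G$ be a 3-edge-connected oriented signed graph with four vertex-disjoint negative cycles, and let $c:E(G)\to\frac16\Z$. Then there are a 7-admissible $x:E(G)\to\frac16\Z$ and a set $S$ of at most four edges such that
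\[
|x(e)-c(e)|\leq\tfrac73\quad\text{for }e\notin S,\qquad\qquad
|x(e)-c(e)|\leq\tfrac83\quad\text{for }e\in S .
\]
\end{lemma}

\begin{proof}
Put $a=6c$, and let $\|n\|$ denote the distance from an integer $n$ to $42\Z$. It is enough to find an integer flow $y$ such that $\|y(e)-a(e)\|$ is at most 16 on all edges, and at most 14 on all but four of them. Indeed, we can then take $x=y/6+7z$ for a suitable $z:E(G)\to\Z$.

Let $G'$ be an expansion of $G$, and extend $a$ by zero to the new edges. By Lemma~\ref{lem:expand}, it suffices to find $y$ in $G'$. By Theorem~\ref{thm:devos}, partition $E(G')$ into a spanning tree $T$ and a 2-base $B$. Switch so that all edges of $T$ are positive, and let $N\subseteq B$ be the set of negative edges. The four disjoint negative cycles of $G$ extend to four disjoint negative cycles of $G'$, so $|N|\geq4$. Reversing edges and negating $a$ on them, we may assume that $\tau(h)=1$ for both halves of every edge in $N$.

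We first deal with $B$. Choose four edges of $N$ to form $S$. Every residue modulo 14 has a representative between $-8$ and $8$. So there is $\rho:B\to\{-2,-1,0,1,2\}$, vanishing outside $S$, with $a(N)+\rho(N)\equiv0\pmod{14}$. Hence we can choose integers $y_0(e)$ for $e\in B$ with
\[
y_0(e)\equiv a(e)+\rho(e)\pmod{14}\qquad\text{and}\qquad y_0(N)=0 .
\]
The boundary of this function on $B$ has sum $2y_0(N)=0$. Since $T$ is an all-positive spanning tree, $y_0$ extends to an integer flow on $G'$.

Let $y$ be any integer flow congruent to $y_0$ modulo 14. For $e\in B$, the difference $y(e)-a(e)$ is congruent modulo 42 to one of $\rho(e)$ and $\rho(e)\pm14$. Therefore
\[
\|y(e)-a(e)\|\leq14+|\rho(e)|\qquad(e\in B).
\]

It remains to choose such a $y$ with $\|y(e)-a(e)\|\leq14$ on $T$. Let $C_i$ and $W_i$ be as in the definition of a 2-base, and let $\gamma_i$ be a flow with values $\pm1$ on $C_i$ and $0$ elsewhere. We take
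\[
y=y_0+14\sum_{i=1}^r m_i\gamma_i,
\]
choosing $m_r,m_{r-1},\dots,m_1\in\{0,1,2\}$ in this order. An edge $e\in W_i$ lies in no $C_j$ with $j<i$, so $y(e)$ is determined once $m_i$ is chosen. The three choices of $m_i$ give three residues modulo 42 that are spaced 14 apart. The residues $n$ with $\|n\|>14$ are the thirteen consecutive ones $15,\dots,27$. Thus $e$ rules out at most one value of $m_i$. As $|W_i|\leq2$, some value remains. The sets $W_i$ cover $T$, so the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The following statement supplies the case not covered by Proposition~\ref{prop:six}.

\begin{theorem}\label{thm:four}
Let $G$ be a 3-edge-connected, 2-unbalanced signed graph that is not $\Z_7$-connected. Then there are two disjoint vertex sets, each inducing an unbalanced subgraph and each left by at most four edges.
\end{theorem}

\begin{proof}
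By Proposition~\ref{prop:equiv}, there is $\overline f:E(G)\to\Z$ such that every $\Z_7$-flow agrees with $\overline f$ modulo 7 on some edge. Put $l=\overline f+1$ and $u=\overline f+6$. By Proposition~\ref{prop:six}, $G$ has four vertex-disjoint negative cycles, so we may apply Lemma~\ref{lem:sixths} with $c=\overline f+7/2$ to obtain $x$ and $S$.

The first outcome of Lemma~\ref{lem:round} is impossible. Hence we get a barrier $(X_1,\dots,X_q;F)$ and a function $s$ satisfying \eqref{eq:barrier}. Put $w=6s$. This function is integer-valued, and
\begin{equation}\label{eq:w}
\sum_{i=1}^q w(\delta(X_i))+2w(F)\leq6q-12 .
\end{equation}
Since $s(e)\geq5/2-|x(e)-c(e)|$, we have $w(e)\geq1$ for $e\notin S$ and $w(e)\geq-1$ for $e\in S$.

We claim that $w(\delta(X))$ is even for every vertex set $X$. Let $g=6x$, which is integer-valued. Each $w(e)$ equals $g(e)-6l(e)$ or $6u(e)-g(e)$, so $w(e)\equiv g(e)\pmod2$. An edge with both ends in $X$ contributes an even number to $\sum_{v\in X}\partial g(v)$. Since $\partial x$ is integer-valued,
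\[
w(\delta(X))\equiv g(\delta(X))\equiv\sum_{v\in X}\partial g(v)=6\sum_{v\in X}\partial x(v)\equiv0\pmod 2,
\]
as claimed.

Let $j_i=|S\cap\delta(X_i)|$ and $j_0=|S\cap F|$. The edge sets involved are disjoint, so $j_0+j_1+\dots+j_q\leq4$. We have $2w(F)\geq-2j_0$ and $w(\delta(X_i))\geq|\delta(X_i)|-2j_i$. By the claim and 3-edge-connectivity, the last bound improves to
\[
w(\delta(X_i))\geq
\begin{cases}
6-2j_i&\text{if }|\delta(X_i)|\geq5,\\
4-2j_i&\text{if }|\delta(X_i)|\in\{3,4\}.
\end{cases}
\]
Let $p$ be the number of indices $i$ with $|\delta(X_i)|\leq4$. The left side of \eqref{eq:w} is at least $6q-2p-8$, and hence $p\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $G$ is not $\Z_7$-connected. Proposition~\ref{prop:six} shows that (ii) fails. If $X$ and $X'$ are the sets given by Theorem~\ref{thm:four}, then $\delta(X)$ has size at most four and separates a negative cycle in $G[X]$ from one in $G[X']$. So (i) fails as well. The statement for the other groups is Theorem~\ref{thm:BMN}.
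\end{proof}

The proof shows where the remaining difficulty lies. Apart from the edges of $S$, the only cuts with $w(\delta(X_i))<6$ are 3-edge-cuts with weights $1,1,2$ and 4-edge-cuts with weights $1,1,1,1$. We do not know how to avoid these patterns on many cuts simultaneously.

\section{Proof of Theorem \ref{thm:groups}}\label{sec:groups}

We use two known results on flow-admissible signed graphs. Each such graph has a nowhere-zero $\Z_6$-flow \cite[Theorem 1.3]{DLLLZZ}, and each has a nowhere-zero 8-flow \cite[Theorem 2]{EH}. We also need the following standard half-integrality property, whose proof we include.

\begin{lemma}\label{lem:half}
If $x$ is a real flow of a signed graph, then there is an integer flow $h$ with $h(e)=2x(e)$ whenever $x(e)\in\Z$.
\end{lemma}

\begin{proof}
Let $y$ be a vertex of the polytope of real flows lying between $\lfloor x\rfloor$ and $\lceil x\rceil$. Let $H$ be the subgraph formed by the edges on which $y$ is not an integer. Since $y$ is a vertex, $H$ carries no nonzero real flow. So $H$ has no positive cycle, and $|E(H)|\leq|V(H)|$. By conservation, $H$ has no vertex of degree one. Hence $H$ is a disjoint union of negative cycles. At each vertex of such a cycle, the two values $\tau(\cdot)y(\cdot)$ on its half-edges add up to an integer. Following this once around the cycle gives $y(e)\equiv-y(e)\pmod1$ for each of its edges. Thus $h=2y$ is as required.
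\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
We begin with necessity. If $|A|\leq5$, then $\mathcal P_s$ has no nowhere-zero $A$-flow \cite[Section 4]{BMN}. Suppose $|2A|\leq2$, and let $G$ be obtained from $K_{1,3}$ by adding a negative loop at each leaf. This signed graph is flow-admissible, since it has an integer flow with absolute values $2,2,4$ on the three cut-edges and $1,1,2$ on the loops. In a nowhere-zero $A$-flow, each cut-edge would carry a nonzero element of $2A$. There is at most one such element, and it has order two. So conservation fails at the centre.

Now suppose that $|A|\geq6$, $|2A|\geq3$ and $A\not\cong\Z_7$, and let $G$ be flow-admissible. If $A$ has an element of order 6, or of order at least 8, we are done by the two results quoted above. Otherwise $A$ has exponent $2,3,4,5$ or $7$, because elements of two different prime orders would give an element of order 6 or at least 10. If the exponent is an odd prime $m$, then $A$ contains $\Z_m\times\Z_m$. If it is 2 or 4, then $|2A|\geq3$ implies that $A$ contains $\Z_4\times\Z_4$. So it suffices to find a nowhere-zero $\Z_m\times\Z_m$-flow for each $m\in\{3,4,5,7\}$.

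Let $g$ be a nowhere-zero 8-flow of $G$, and apply Lemma~\ref{lem:half} to $x=g/m$ to obtain $h$. If $m$ divides $g(e)$, then $h(e)=2g(e)/m$. This is $\pm2$, or possibly $\pm4$ when $m=3$, and in either case it is not divisible by $m$. Hence $(g,h)$ reduces modulo $m$ to a nowhere-zero $\Z_m\times\Z_m$-flow.
\end{proof}

\end{document}
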